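\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\pten}{\widehat{\otimes}_\pi}
\newcommand{\sten}{\widehat{\otimes}_{\pi_s,N}}
\newcommand{\Loo}{\mathbf{L}_{o,o}}
\newcommand{\Pol}{\mathcal{P}(^NX,Y^*)}
\newcommand{\Pwsc}{\mathcal{P}_{wsc}(^NX,Y^*)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[A short proof of the SSD of spaces of polynomials]{On the strong subdifferentiability of spaces of homogeneous polynomials: a short proof}
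\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a reflexive space with the compact approximation and sequential Kadec-Klee properties, and let $Y$ be uniformly convex. Dantas, Jung, Mazzitelli and Rodr\'iguez characterized the strong subdifferentiability of $\Pol$ in four ways, one of them being reflexivity. We give a short proof of the whole equivalence from textbook results. Its main step is an interchange of two suprema. The proof only needs $Y^*$ to be strongly subdifferentiable, which is the optimal hypothesis and answers a question of those authors. It also gives their multilinear theorem, without Schauder bases.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the proof of \cite[Theorem~A]{DJMR}, which determines when the norm of the space of $N$-homogeneous polynomials $\Pol$ is strongly subdifferentiable. This is a dual space, and for dual norms there is a criterion due to Franchetti and Pay\'a \cite{FP} and to Godefroy, Indumathi and Lust-Piquard \cite[Proposition~2.2]{GIL}. The norm of $Z^*$ is strongly subdifferentiable at $f\in S_{Z^*}$ exactly when the face $F(f):=\{z\in B_Z: f(z)=1\}$ is nonempty and
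\begin{equation}\label{eq:intro}
\dist(z_n,F(f))\to0\quad\text{whenever $z_n\in B_Z$ and $\re f(z_n)\to1$.}
\end{equation}
This is a local property of Bishop-Phelps-Bollob\'as type, known as $\Loo$. Its bilinear version was related to projective tensor products in \cite{DKLM,DR}, and its polynomial version is one of the five equivalent conditions in the theorem of Dantas, Jung, Mazzitelli and Rodr\'iguez.

Their proof takes three of the links between these conditions from the literature, using the results of Franchetti and Pay\'a, a theorem of Mujica \cite{Muj}, and a theorem of Aron, Herv\'es and Valdivia \cite{AHV} on spaces not containing $\ell_1$. Its main step derives strong subdifferentiability from the polynomial $\Loo$, by an estimate which composes the modulus of that property with the one in Kim and Lee's characterization of uniform convexity \cite{KL}. Among later work, Siju \cite{Siju} uses the same scheme for operators with a uniformly smooth range. Further conditions for strong subdifferentiability at an individual operator appear in \cite{JR} and, under Kadec-Klee type assumptions on both spaces, in \cite{Pre} (of which we have seen only excerpts). The relation between norm attainment and weak sequential continuity of polynomials is studied in \cite{GLM}.

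We use none of these results. A single identity shows that \eqref{eq:intro} may be tested on any norming subset of $B_Z$, and in particular on elementary tensors. By compactness, what is then left to check is \eqref{eq:intro} for \emph{one fixed} functional on $Y$. Thus no moduli have to be tracked, and uniform convexity is not needed. The statements are in Section~\ref{sec:prelim} and the proofs in Section~\ref{sec:proofs}. The examples on tensor products in the last section of \cite{DJMR} are a separate matter, which we do not treat. Numbered references to \cite{DJMR} follow its arXiv version of September 2022.

\section{Preliminary material and main results}\label{sec:prelim}

Banach spaces are nonzero and over $\K=\mathbb{R}$ or $\mathbb{C}$, with closed unit ball $B_X$ and unit sphere $S_X$. The space $X$ has the \emph{sequential Kadec-Klee property} if every sequence in $S_X$ that converges weakly to a point of $S_X$ converges in norm. It has the \emph{compact approximation property} (CAP) if its identity can be approximated by compact operators, uniformly on any given compact set. Spaces of polynomials and multilinear mappings carry the supremum norm. The subscript $wsc$ indicates the mappings that send weakly convergent sequences to norm convergent ones, with the corresponding limit. They form a closed subspace, because weakly convergent sequences are bounded.

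\subsection{Strong subdifferentiability}
Let $E$ be a Banach space and fix $f\in S_E$. For $g\in E$ and $t>0$ put
\[
\Delta_t(g):=\frac{\|f+tg\|-1}{t},\qquad \tau(g):=\lim_{t\to0^+}\Delta_t(g).
\]
By convexity the limit exists and is sublinear in $g$. Clearly $\tau(g)\le\|g\|$ and $\tau(-f)=-1$. The space $E$ is \emph{strongly subdifferentiable} (SSD) at $f$ if $\Delta_t\to\tau$ uniformly on $B_E$, and it is SSD if this holds at every $f\in S_E$.

\begin{definition}
A set $\Gamma\subseteq B_Z$ is \emph{norming} if $\|g\|=\sup_{z\in\Gamma}\re g(z)$ for every $g\in Z^*$. A functional $f\in S_{Z^*}$ \emph{strongly exposes $C\subseteq B_Z$ along $\Gamma$} if $C\ne\emptyset$ and $\dist(z_n,C)\to0$ whenever $z_n\in\Gamma$ and $\re f(z_n)\to1$.
\end{definition}

It suffices, of course, to obtain this convergence for some subsequence of each such sequence.

\subsection{(Symmetric) tensor products}\label{sub:tensor}
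Let $Z=(\sten X)\pten Y$ and write $[x,y]:=(\otimes^Nx)\otimes y$. We need only the basic facts about this space (see \cite{Flo,Ryan}). We have $Z^*=\Pol$ isometrically, with $\langle P,[x,y]\rangle=P(x)(y)$. Hence
\[
V:=\{[x,y]: x\in S_X,\ y\in S_Y\}
\]
is norming. Continuous polynomials, and so also the map $(x,y)\mapsto[x,y]$, are uniformly continuous on bounded sets. Finally, every $z\in Z$ can be written as
\begin{equation}\label{eq:series}
z=\sum_{n=1}^\infty\lambda_n[x_n,y_n],\qquad \sum_{n=1}^\infty|\lambda_n|<\infty,\quad \|x_n\|\to0,\quad y_n\in B_Y.
\end{equation}
To arrange that $\|x_n\|\to0$, start from the usual representation with $x_n\in B_X$ and replace $(\lambda_n,x_n)$ by $(r_n^{-N}\lambda_n,r_nx_n)$, where $r_n>0$ tends to zero slowly enough.

\subsection{Motivation and tools}\label{sub:tools}
We state property $\Loo$ with sequences. The usual argument by contradiction shows that this agrees with the $\e$-$\eta$ formulation in \cite{DJMR}.

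\begin{definition}
The pair $(X,W)$ has the \emph{$N$-homogeneous polynomial $\Loo$} if, whenever $P\in\mathcal{P}(^NX,W)$ has norm one and $x_n\in S_X$ satisfy $\|P(x_n)\|\to1$, there are $u_n\in S_X$ with $\|P(u_n)\|=1$ and $\|x_n-u_n\|\to0$. The $\Loo$ for linear functionals is the case $N=1$, $W=\K$. The $\Loo$ for multilinear forms is defined in the same way, with $S_{X_1}\times\dots\times S_{X_N}$ in place of $S_X$.
\end{definition}

Multiplying vectors by scalars of modulus one, we see that $(Z,\K)$ has the $\Loo$ if and only if every $f\in S_{Z^*}$ strongly exposes $F(f)$ along $S_Z$.

Besides the weak sequential compactness of the ball of a reflexive space, our tools are three classical theorems about a Banach space $Z$.
\begin{itemize}
\item \emph{Hahn-Banach}, in two forms. If $C\subseteq B_Z$ is nonempty and convex and $\sigma_C(g):=\sup_{c\in C}\re g(c)$, then
\[
\dist(z,C)=\sup_{g\in B_{Z^*}}\big(\re g(z)-\sigma_C(g)\big)\qquad(z\in Z).
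\]
A weak$^*$ lower semicontinuous sublinear function on $Z^*$ is the supremum of the functions $g\mapsto\re g(z)$, $z\in Z$, that it dominates.
\item \emph{Krein-\v{S}mulian.} A convex subset of $Z^*$ is weak$^*$ closed if its intersection with every multiple of $B_{Z^*}$ is.
\item \emph{James.} If every element of $Z^*$ attains its norm, then $Z$ is reflexive.
\end{itemize}

\subsection{Main results}
The dual of a uniformly convex space is uniformly Fr\'echet smooth, hence SSD. Therefore the next two statements contain Theorems~A and~B of \cite{DJMR}.

\begin{mainth}\label{thmA}
Let $N\in\N$, let $X$ be a reflexive Banach space with the CAP and the sequential Kadec-Klee property, and let $Y$ be a Banach space whose dual is SSD. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\Pol$ is SSD.
\item[(b)] $\big((\sten X)\pten Y,\K\big)$ has the $\Loo$ for linear functionals.
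\item[(c)] $\Pol$ is reflexive.
\item[(d)] $\Pol=\Pwsc$.
\item[(e)] $(X,Y^*)$ has the $N$-homogeneous polynomial $\Loo$.
\end{enumerate}
\end{mainth}

\begin{mainth}\label{thmB}
Let $N\ge2$, let $X_1,\dots,X_{N-1}$ be reflexive Banach spaces with the CAP and the sequential Kadec-Klee property, and let $X_N$ be a Banach space whose dual is SSD. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\mathcal{L}(X_1\times\dots\times X_N)$ is SSD.
\item[(b)] $(X_1\pten\cdots\pten X_N,\K)$ has the $\Loo$ for linear functionals.
\item[(c)] $\mathcal{L}(X_1\times\dots\times X_N)$ is reflexive.
\item[(d)] $\mathcal{L}(X_1\times\dots\times X_{N-1},X_N^*)=\mathcal{L}_{wsc}(X_1\times\dots\times X_{N-1},X_N^*)$.
\item[(e)] $(X_1\times\dots\times X_N,\K)$ has the $\Loo$ for multilinear forms.
\end{enumerate}
\end{mainth}

\begin{remark}
We comment on the hypotheses of Theorem~\ref{thmA}.
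\begin{enumerate}
\item[(i)] It is asked in \cite[Remark~2.6(iii)]{DJMR} whether the uniform convexity of $Y$ can be replaced by the strong subdifferentiability of $Y^*$. Theorem~\ref{thmA} says that it can. This hypothesis is necessary for (a), since $Y^*$ embeds isometrically in $\Pol$ and subspaces of SSD spaces are SSD.
\item[(ii)] The reflexivity of $X$ appears in parentheses in \cite{DJMR}. It does follow from each of (a), (b), (c) and (e). Indeed, the proof below derives (c) from each of them with no assumption on $X$, and $X^*$ embeds isomorphically in $\Pol$ through $x^*\mapsto (x_0^*)^{N-1}x^*\,y_0^*$, for fixed nonzero $x_0^*\in X^*$ and $y_0^*\in Y^*$. It does not follow from (d), as the Schur space $\ell_1$ shows, so it has to stay in the statement.
\end{enumerate}
\end{remark}

\section{On the strong subdifferentiability of spaces of polynomials and multilinear forms}\label{sec:proofs}

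\subsection{Proofs of Theorems \ref{thmA} and \ref{thmB}}
For $\Gamma=B_Z$, the following lemma is the criterion from \cite{FP,GIL} recalled in the Introduction; see also \cite{GI}. The interchange of suprema in its proof is a standard device of convex duality (compare \cite{Tol}).

\begin{lemma}\label{lem}
Let $Z$ be a Banach space, let $\Gamma\subseteq B_Z$ be norming and let $f\in S_{Z^*}$. Then $Z^*$ is SSD at $f$ if and only if $f$ strongly exposes $F(f)$ along $\Gamma$.
\end{lemma}

\begin{proof}
Let $C\subseteq B_Z$ be nonempty and convex, and let $t>0$. Taking the supremum of $\re g(z)-\sigma_C(g)-(1-\re f(z))/t$ over $z\in\Gamma$ and $g\in B_{Z^*}$, in both orders, gives
\begin{equation}\label{eq:key}
\sup_{g\in B_{Z^*}}\big(\Delta_t(g)-\sigma_C(g)\big)
=\sup_{z\in\Gamma}\Big(\dist(z,C)-\frac{1-\re f(z)}{t}\Big).
\end{equation}
Call this number $\omega(t)$; it is nonnegative, as $g=0$ shows. Then $\omega(t)\to0$ as $t\to0^+$ if and only if $f$ strongly exposes $C$ along $\Gamma$. Indeed, if $z_n\in\Gamma$ and $\re f(z_n)\to1$, then $\limsup_n\dist(z_n,C)\le\omega(t)$ for every $t$. Conversely, if $\omega(t_n)>\e>0$ with $t_n\to0$, there are $z_n\in\Gamma$ with $\dist(z_n,C)>\e$ and $1-\re f(z_n)<2t_n$.

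Suppose that $f$ strongly exposes $F:=F(f)$ along $\Gamma$. Since $\sigma_F\le\Delta_t$, the case $C=F$ shows that $\Delta_t\to\sigma_F$ uniformly on $B_{Z^*}$. So $Z^*$ is SSD at $f$.

Suppose now that $Z^*$ is SSD at $f$. On each multiple of $B_{Z^*}$, the function $\tau$ is the uniform limit of the weak$^*$ lower semicontinuous functions $\Delta_t$. By the Krein-\v{S}mulian theorem, applied to its sublevel sets, $\tau$ is weak$^*$ lower semicontinuous. It is therefore the supremum of the functions $g\mapsto\re g(z)$ that it dominates. As $\tau\le\|\cdot\|$ and $\tau(-f)=-1$, all these $z$ lie in $F$. Hence $F\neq\emptyset$ and $\tau\le\sigma_F$, so that $\omega(t)\to0$ for $C=F$.
\end{proof}

Three ingredients of the next proof are known, and we include them in full. The use of James' theorem is as in \cite{JM}. The step (c)$\Rightarrow$(d) is Grothendieck's duality argument for approximation properties, which underlies the results of \cite{Hol,Muj}. The compactness argument for (d)$\Rightarrow$(e) is the one in \cite{DJMR}.

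\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $Z$ and $V$ be as in Subsection~\ref{sub:tensor}.

(a)$\Leftrightarrow$(b). This is Lemma~\ref{lem} with $\Gamma=S_Z$.

(b)$\Rightarrow$(c) and (e)$\Rightarrow$(c). By James' theorem, it suffices that every $P\in S_{Z^*}$ attain its norm on $B_Z$. This is part of (b). Under (e) there is $x\in S_X$ with $\|P(x)\|=1$. Lemma~\ref{lem}, applied to $Y$, gives $y\in F(P(x))$, and then $\langle P,[x,y]\rangle=1$.

(c)$\Rightarrow$(d). Since $Z$ is reflexive and $\Pwsc$ is a closed subspace of $Z^*$, it suffices to show that every $z\in Z$ annihilated by this subspace is zero. Write $z$ as in \eqref{eq:series}. The CAP provides compact operators $T_k$ on $X$ with $\sup_n\|T_kx_n-x_n\|\to0$ as $k\to\infty$. For every $P\in\Pol$, the polynomials $P\circ T_k$ are weakly sequentially continuous. As $P$ is uniformly continuous on bounded sets,
\[
\langle P,z\rangle=\lim_k\sum_n\lambda_nP(T_kx_n)(y_n)=\lim_k\langle P\circ T_k,z\rangle=0.
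\]
Thus $z=0$.

(d)$\Rightarrow$(e). Let $\|P\|=1$ and let $x_n\in S_X$ satisfy $\|P(x_n)\|\to1$. Every subsequence of $(x_n)$ has a further subsequence converging weakly to some $x\in B_X$. By (d), $\|P(x)\|=1$. Hence $\|x\|=1$, and the convergence is in norm by the Kadec-Klee property. This gives (e).

(d)$\Rightarrow$(a). Let $\|P\|=1$ and let $x_n\in S_X$, $y_n\in S_Y$ satisfy $\re P(x_n)(y_n)\to1$. As just shown, after passing to a subsequence we have $x_n\to x$ in norm with $\|P(x)\|=1$. Then $\re P(x)(y_n)\to1$. Since $Y^*$ is SSD at $P(x)$, Lemma~\ref{lem} gives $v_n\in S_Y$ with $P(x)(v_n)=1$ and $\|y_n-v_n\|\to0$. Therefore
\[
[x,v_n]\in F(P)\qquad\text{and}\qquad\big\|[x_n,y_n]-[x,v_n]\big\|\to0.
\]
So $P$ strongly exposes $F(P)$ along $V$, and Lemma~\ref{lem} with $\Gamma=V$ gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Put $Y=X_N$ and $Z=X_1\pten\cdots\pten X_N$. For $x=(x^1,\dots,x^{N-1})$ write $[x,y]=x^1\otimes\dots\otimes x^{N-1}\otimes y$, and regard $P\in Z^*$ as an $(N-1)$-linear mapping into $Y^*$. The facts in Subsection~\ref{sub:tensor} hold with $S_{X_1}\times\dots\times S_{X_{N-1}}$ in place of $S_X$, and we follow the previous proof.

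Lemma~\ref{lem} gives (a)$\Leftrightarrow$(b), and each of (b) and (e) gives (c) by James' theorem. For (c)$\Rightarrow$(d), take $T_k=(T_k^1,\dots,T_k^{N-1})$, with one compact operator for each factor. Under (d), the equality $\|P(x)\|=1$ forces every coordinate of the weak limit $x$ to have norm one, so the Kadec-Klee property applies in each coordinate. The points $(x,v_n)$ then yield (a) as before. They also yield (e), because the case $|P(x_n)(y_n)|\to1$ reduces to $\re P(x_n)(y_n)\to1$ on multiplying $y_n$ by scalars of modulus one.
\end{proof}

\subsection{Strong exposition of polynomials}
This subsection is not needed for the theorems above. For uniformly convex $Y$, the proof of (e)$\Rightarrow$(a) in \cite{DJMR} uses neither the CAP nor the Kadec-Klee property. It is also shown there, through an approximation by norm-attaining tensors \cite[Lemma~3.3 and Theorem~3.4]{DJMR}, that under (e) every norm-one $P$ strongly exposes
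\[
C(P):=\overline{\operatorname{co}}\,\big(V\cap F(P)\big).
\]
Identity \eqref{eq:key} recovers both facts.

\begin{proposition}[\cite{DJMR}]
Let $X$ be a Banach space and let $Y$ be uniformly convex. If $(X,Y^*)$ has the $N$-homogeneous polynomial $\Loo$, then $Z^*=\Pol$ is SSD and reflexive, and every $P\in S_{Z^*}$ strongly exposes $C(P)$ along $B_Z$.
\end{proposition}

\begin{proof}
Let $x_n\in S_X$, $y_n\in S_Y$ satisfy $\re P(x_n)(y_n)\to1$. Choose $u_n\in S_X$ with $\|P(u_n)\|=1$ and $\|x_n-u_n\|\to0$, and then $v_n\in S_Y$ with $P(u_n)(v_n)=1$. We have $\|y_n+v_n\|\ge\re P(u_n)(y_n+v_n)\to2$, so $\|y_n-v_n\|\to0$. Since $[u_n,v_n]\in C(P)$, the polynomial $P$ strongly exposes $C(P)$ along $V$. The left-hand side of \eqref{eq:key} does not depend on $\Gamma$, so the same holds along $B_Z$. As $C(P)\subseteq F(P)$, Lemma~\ref{lem} and James' theorem finish the proof.
\end{proof}

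\subsection{Diagram with implications}
The proof of Theorem~\ref{thmA} consists of the two cycles below. Each arrow is labelled with the hypotheses it uses, and KK stands for the sequential Kadec-Klee property.
\begin{gather*}
\text{(a)}\longleftrightarrow\text{(b)}\longrightarrow\text{(c)}
\xrightarrow{\ X\text{ CAP}\ }\text{(d)}
\xrightarrow[\ Y^*\text{ SSD}\ ]{\ X\text{ reflexive, KK}\ }\text{(a)},\\[1ex]
\text{(c)}\xrightarrow{\ X\text{ CAP}\ }\text{(d)}
\xrightarrow{\ X\text{ reflexive, KK}\ }\text{(e)}
\xrightarrow{\ Y^*\text{ SSD}\ }\text{(c)}.
\end{gather*}

\end{document}
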